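\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\swapnumbers
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{apptheorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\bU}{\mathbb U}
\newcommand{\bF}{\mathbf F}
\newcommand{\N}{\mathbb N}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Geometric fields with generic derivations}
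\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that generic derivations create no new imaginaries. If $T$ is an algebraically bounded theory of fields of characteristic $0$, then its expansion by finitely many generic derivations, commuting or not, eliminates imaginaries relative to $T^{\eq}$. This was conjectured by Fornasiero and Terzo. We prove it for a wider class of geometric theories, which also contains all o-minimal and all $1$-h-minimal fields. For this class we construct the model completion, prove a cell decomposition theorem, and establish the open core property for every non-discrete definable group topology.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The model theory of generic derivations on unstable fields began with M.~Singer's closed ordered differential fields \cite{Singer}. A recurring question is how much a generic derivation adds to the structure of the underlying field. P.~Cubides Kovacsics and F.~Point \cite{CP} answered it for one derivation and for their \emph{open theories of topological fields}, which include real closed fields and henselian valued fields of characteristic $0$. There the derivation adds neither open sets nor imaginaries. A.~Fornasiero and E.~Kaplan \cite{FK} obtained similar results for o-minimal fields; see also \cite{FKM} for non-commuting derivations.

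A.~Fornasiero and G.~Terzo \cite{FT1} then showed that generic derivations exist on every algebraically bounded field of characteristic $0$. They conjectured that the expansion always eliminates imaginaries relative to the theory of the underlying field \cite[Conjecture 3.7]{FT2}. They proved this in the presence of a suitable definable topology, and obtained transfer results for simple theories. The topological proofs in \cite{CP,FK,FT2} follow an argument of M.~Tressl, which approximates a definable set by a closed one and uses that the frontier has smaller dimension. That inequality fails as soon as some definable set is dense and codense.

In this article we prove the conjecture, with no topology and no assumption such as simplicity. We also remove the hypothesis of algebraic boundedness, so that valued fields with analytic structure are covered.

\section*{Main results}

We work with a geometric theory $T$ of fields of characteristic $0$, in a possibly multi-sorted language $\cL$, equipped with a \emph{calculus} (Definition \ref{def:calculus}). Informally, this is a consistent set of chain rules, one for each algebraic dependence. Every algebraically bounded theory has a calculus, for which all derivations are compatible. So do all o-minimal and all $1$-h-minimal theories of fields, where compatibility means the chain rule for definable $C^1$ functions.

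Let $T_\Delta$ be the theory of models of $T$ with a tuple $\Delta=(\delta_1,\dots,\delta_k)$ of compatible derivations. There are two versions, according to whether the $\delta_i$ are required to commute. Unless otherwise stated, all results hold for both.

\begin{theorem*}[Later Theorems \ref{thm:companion} and \ref{thm:QE}]
The theory $T_\Delta$ has a model completion $T_\Delta^*$ relative to $T$. Modulo $T_\Delta^*$, every formula is equivalent to an $\cL$-formula in the derivatives of its variables.
\end{theorem*}

This was known for algebraically bounded theories \cite{FT1} and for o-minimal ones \cite{FK,FKM}. The absence of a framework containing both is pointed out in \cite{FKM}. Our main result is the following.

\begin{theorem*}[Later Theorem \ref{thm:EI}]
Every imaginary of $T_\Delta^*$ is interdefinable with an imaginary of $T$. Hence, if $T$ has elimination (resp.\ weak or geometric elimination) of imaginaries in a collection of sorts $\mathcal G$, then so does $T_\Delta^*$.
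\end{theorem*}

Besides the conjecture of Fornasiero and Terzo, this settles the conjecture stated by Fornasiero, Kaplan and A.~Matthews in the introduction of \cite{FKM}.

\begin{corollary*}[Later Corollary \ref{cor:rosy}]
If $T$ is one-sorted, algebraically bounded and rosy, then $T_\Delta^*$ has geometric elimination of imaginaries and is rosy.
\end{corollary*}

The proof of the main theorem has two ingredients. The first is a cell decomposition (Theorem \ref{thm:cells}) in which topological density is replaced by a notion that refers only to dimension. It attaches to each $\cL_\Delta$-definable set an $\cL$-definable set, which is unique up to sets of smaller dimension. The second ingredient is that each such class of $\cL$-definable sets has a canonical representative, obtained by a majority vote over the parameters (Lemma \ref{lem:germ}). This representative takes the place of the closure in Tressl's induction.

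The cell decomposition also gives the open core theorem of \cite{CP} without any assumption on the shape of definable sets.

\begin{theorem*}[Later Theorem \ref{thm:opencore}]
For any non-discrete $\cL$-definable group topology on the additive group of the field, every $\cL_\Delta$-definable open set is $\cL$-definable.
\end{theorem*}

The open core of algebraically bounded structures with generic derivations is analysed in \cite{FT2}, and for those structures we regard this statement as a variant of their results.

Section \ref{sec:geom} concerns $T$ alone. The theory $T_\Delta^*$ is constructed in Section \ref{sec:generic}. Section \ref{sec:main} contains the cell decomposition, the open core theorem and the transfer of elimination of imaginaries. Examples and applications are in Section \ref{sec:app}, and the elimination of $\exists^\infty$ is in the Appendix.

\section{Geometric theories of fields}\label{sec:geom}

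\subsection{Preliminaries}

Let $T$ be a complete $\cL$-theory with a sort $\bF$ that carries a field of characteristic $0$. The other sorts, if any, are called \emph{auxiliary}. Passing to the Morleyization and replacing functions by their graphs does not change the definable sets. So we assume that $\cL$ is relational and that $T$ eliminates quantifiers.

Let $\bU$ be a monster model and $K=\bF(\bU)$. Definable means definable with parameters. The letter $S$ denotes a finite product of sorts. We put
\[
\cl(A)=\acl(A)\cap\bF,\qquad F_0=\dcl(\emptyset)\cap \bF,
\]
and call a set $A$ of field elements \emph{closed} if $\cl(A)=A$.

\begin{definition}\label{def:geom}
The theory $T$ is \emph{geometric} if
\begin{enumerate}
\item[(G1)] $\cl(A)=\cl(A\cap K)$ for all $A\subseteq\bU$;
\item[(G2)] $\cl$ has the exchange property on $K$;
\item[(G3)] $T$ eliminates $\exists^\infty x$ for $x$ a field variable.
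\end{enumerate}
It is \emph{algebraically bounded} if it satisfies (G3) and $\cl(A)$ is always the relative algebraic closure of $F_0(A\cap K)$ in $K$.
\end{definition}

Algebraically bounded theories are geometric. For one-sorted $T$, condition (G1) is empty and (G3) follows from (G2) by \cite{JY}. So our definitions extend the usual ones.

From now on $T$ is geometric. Independence and bases refer to $\cl$. For a finite tuple $a$, let $\rk(a/A)$ be the rank of its field coordinates over $\cl(A)$. For an $A$-definable $Y\subseteq S$, let $\dim Y=\max\{\rk(a/A):a\in Y\}$, with $\dim\emptyset=-\infty$. The following facts are standard (see \cite[\S 2]{HP}). By (G1), auxiliary coordinates do not affect ranks, so the usual proofs apply.
\begin{enumerate}
\item[(D1)] $\dim(Y\cup Y')=\max(\dim Y,\dim Y')$. Moreover, $\dim Y\geqslant d$ if and only if some projection of $Y$ to $d$ field coordinates has dimension $d$.
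\item[(D2)] For a definable family $(Y_c)$, the set $\{c:\dim Y_c=d\}$ is definable over the same parameters.
\item[(D3)] If all fibres of a definable surjection $Y\to Y'$ have dimension $e$, then $\dim Y=\dim Y'+e$. The same holds with $\leqslant$, or with $\geqslant$, in both places.
\item[(D4)] For small $A\subseteq B$, every small tuple has a conjugate over $A$ whose field coordinates are independent from $B$ over $A$.
\end{enumerate}

\subsection{Canonical representatives}

For definable $Y,Y'\subseteq S$ and $d\in\N$, write $Y\approx_d Y'$ if $\dim(Y\sd Y')<d$. This is an equivalence relation, and $\approx_0$ is equality.

\begin{lemma}\label{lem:germ}
For every definable $Y\subseteq S$ and $d\in\N$ there is a definable $Y^\natural\approx_d Y$ such that $\sigma(Y^\natural)=Y^\natural$ for every automorphism $\sigma$ of $\bU$ with $\sigma(Y)\approx_d Y$.
\end{lemma}

\begin{proof}
Let $(Y_c)$ be a $\emptyset$-definable family containing $Y$, and put
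\[
E=\{c:Y_c\approx_d Y\},\qquad e=\dim E,\qquad
Y^\natural=\bigl\{y\in S:\dim\{c\in E:y\in Y_c\}=e\bigr\}.
\]
By (D2), $E$ and $Y^\natural$ are definable, and $E\neq\emptyset$. If $\sigma(Y)\approx_dY$, then $\sigma(E)=E$, hence $\sigma(Y^\natural)=Y^\natural$.

Let $W=\{(y,c):c\in E,\ y\in Y_c\sd Y\}$. Its fibres over $E$ have dimension $<d$, so $\dim W<d+e$. If $y\in Y^\natural\setminus Y$, the fibre $W_y=\{c\in E:y\in Y_c\}$ has dimension $e$. If $y\in Y\setminus Y^\natural$, the fibre $W_y$ is the complement in $E$ of a set of dimension $<e$, so it again has dimension $e$. By (D3), $\dim(Y^\natural\sd Y)+e\leqslant\dim W<d+e$.
\end{proof}

\subsection{Local dimension}

This subsection is needed only for the open core.

\begin{lemma}\label{lem:directed}
If a definable family $(Y_c)$ is directed under inclusion, then some $Y_c$ has the same dimension as $Y=\bigcup_cY_c$.
\end{lemma}

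\begin{proof}
Let $M$ be a small model over which the family is defined. By saturation, some $Y_c$ contains $Y(M)$. By (D1) it suffices to prove the following: if $W\subseteq K^d$ is $M$-definable of dimension $d$, and $W'\subseteq K^d$ is definable and contains $W(M)$, then $\dim W'=d$.

This is clear for $d=0$. For $d>0$, let $W_\infty$ be the set of $a\in K^{d-1}$ such that $W_a$ is infinite, and define $W'_\infty$ likewise. Then $W_\infty$ is $M$-definable of dimension $d-1$, and $W_\infty(M)\subseteq W'_\infty$. By induction $\dim W'_\infty=d-1$, so $\dim W'=d$.
\end{proof}

A group topology on $(K,+)$ is \emph{definable} if some definable family $(V_c)$ is a basis of neighbourhoods of $0$. We give $K^n$ the product topology. If the topology is not discrete, then every $V_c$ is infinite. Indeed, a finite neighbourhood of $0$ of minimal size would be a subgroup, hence $\{0\}$.

\begin{lemma}\label{lem:local}
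Fix a non-discrete definable group topology on $K$. Let $Y\subseteq K^n$ be definable of dimension $d\geqslant0$. Then the definable set
\[
Y^{\mathrm{low}}=\{y\in Y:\dim(Y\cap(y+V_c^n))<d\text{ for some }c\}
\]
has dimension $<d$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{lem:directed}, there is $c$ such that
\[
Y'=\{y\in Y:\dim(Y\cap(y+V_c^n))<d\}
\]
has dimension $d$. Choose a basic neighbourhood $U$ of $0$ with $U-U\subseteq V_c$, and consider the addition map $Y'\times U^n\to K^n$. The fibre through $(y,u)$ projects injectively into $Y\cap(y+V_c^n)$, so it has dimension $<d$. Hence $d+n=\dim(Y'\times U^n)<d+n$, which is absurd.
\end{proof}

\section{Theories of geometric fields with generic derivations}\label{sec:generic}

\subsection{Compatible derivations}

A \emph{rule} is an expression
\[
\theta(x,y)\ \longrightarrow\ \delta y=\sum_j f_j(x,y)\,\delta x_j,
\]
where $x$ is a possibly empty tuple of field variables, $y$ is a field variable, $\theta$ is an $\cL$-formula and the $f_j$ are $\emptyset$-definable functions with values in $\bF$. The rule \emph{applies} to $(a,b)$ if $\theta(a,b)$ holds. Let $\cR$ be a set of rules, $M\models T$, and $A\subseteq\bF(M)$ a closed set. A derivation $\delta\colon A\to\bF(M)$ is \emph{compatible} if it satisfies every rule of $\cR$ at all tuples from $A$.

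\begin{definition}\label{def:calculus}
The set $\cR$ is a \emph{calculus} for $T$ if the following hold in every $M\models T$.
\begin{enumerate}
\item[(C1)] If $A\subseteq \bF(M)$ and $b\in\cl(A)$, then some rule of $\cR$ applies to $(a,b)$ for some tuple $a$ from $A\cup F_0$.
\item[(C2)] If $A$ is closed, $b\in \bF(M)\setminus A$ and $c\in\bF(M)$, then every compatible derivation on $A$ extends to a compatible derivation on $\cl(Ab)$ sending $b$ to $c$.
\item[(C3)] The commutator of two compatible derivations of $\bF(M)$ is compatible.
\end{enumerate}
\end{definition}

Examples are given in Section \ref{sec:app}. We fix a calculus until the end of Section \ref{sec:main}.

\begin{remark}
Conditions (C1) and (C2) already force exchange. Suppose that $A$ is closed, $b\in\cl(Ac)\setminus A$ and $c\notin\cl(Ab)$. Then (C2) gives a compatible $\delta$ with $\delta(A)=0$, $\delta b=1$ and $\delta c=0$, contradicting (C1). So for one-sorted theories, our only real hypothesis is the existence of a calculus.
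\end{remark}

\begin{lemma}\label{lem:ext}
Let $M\models T$ and $A\subseteq\bF(M)$.
\begin{enumerate}
\item A compatible derivation $\delta$ on $\cl(A)$ is determined by its values on $A\cup F_0$, and takes values in $\cl(A\cup\delta(A\cup F_0))$.
\item Suppose $A$ is closed, $\delta$ is a compatible derivation on $A$, and $B\subseteq \bF(M)$ is independent over $A$. Then $\delta$ extends to a compatible derivation of $\bF(M)$ with arbitrarily prescribed values on $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from (C1). For (2), extend $B$ to a basis over $A$ and iterate (C2), taking unions at limit stages.
\end{proof}

Let $\cL_\Delta=\cL\cup\{\delta_1,\dots,\delta_k\}$. We treat two cases at once, the \emph{free} and the \emph{commutative} case. Fix compatible derivations $\varepsilon_1,\dots,\varepsilon_k$ of $\cl(\emptyset)$ that map $F_0$ into itself and, in the commutative case, commute. One may always take $\varepsilon_i=0$. The theory $T_\Delta$ consists of $T$ and axioms saying that each $\delta_i$ is a compatible derivation agreeing with $\varepsilon_i$ on $F_0$, and, in the commutative case, that the $\delta_i$ commute.

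The theory $T_\Delta$ is consistent: extend each $\varepsilon_i$ by $0$ on a basis of a model of $T$. In the commutative case the commutators vanish on $F_0$ and on the basis, hence everywhere by (C3) and Lemma \ref{lem:ext}(1). Also, $T_\Delta$ is preserved under unions of chains, and extensions between its models are $\cL$-elementary.

\subsection{Kernels}

Let $\Gamma$ be the free monoid on $\Delta$ in the free case, and the free commutative monoid in the commutative case. Write $S=\bF^n\times Z$, with $Z$ a product of auxiliary sorts. Put $\Xi=\Gamma\times\{1,\dots,n\}$. For $\xi=(\gamma,j)$, let $|\xi|$ be the length of $\gamma$ and let $\delta_i\xi=(\delta_i\gamma,j)$. The elements of $\Gamma\xi$ are the \emph{derivatives} of $\xi$.

Put $\Xi_r=\{\xi:|\xi|\leqslant r\}$ and $S_r=\bF^{\Xi_r}\times Z$. In a model of $T_\Delta$ we have the injective map
\[
\nabla_r\colon S\to S_r,\qquad (c_1,\dots,c_n,z)\mapsto\bigl((\gamma c_j)_{(\gamma,j)\in\Xi_r},z\bigr).
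\]
The coordinate projection $\pi\colon S_r\to S$ is a left inverse of $\nabla_r$. Quantifier-free $\cL_\Delta$-formulas in $x$ are $\cL$-formulas in some $\nabla_rx$.

We order $\Xi$ by length first. In the free case ties are broken arbitrarily. In the commutative case they are broken by $j$ and then lexicographically, so that $\eta<\xi$ if and only if $\delta_i\eta<\delta_i\xi$. The order type is at most $\omega$.

Let $M\models T_\Delta$ and let $N$ be an $\cL$-elementary extension of $M$. Given a family $(a_\xi)$ in $\bF(N)$, indexed by an initial segment of $\Xi$, we call $\xi$ a \emph{leader} if $a_\xi\in\cl(M\cup\{a_\eta:\eta<\xi\})$. In the commutative case, Lemma \ref{lem:ext}(1) gives the following.
\begin{enumerate}
\item[($\dagger$)] Suppose $\xi$ is a leader and $D$ is a compatible derivation extending $\delta_i$, with $Da_\eta=a_{\delta_i\eta}$ for all $\eta<\xi$. Then $Da_\xi\in\cl(M\cup\{a_\eta:\eta<\delta_i\xi\})$.
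\end{enumerate}

\begin{definition}
Let $r\geqslant 1$. A tuple $a\in\bF(N)^{\Xi_r}$ is a \emph{kernel} over $M$ if for each $i$ there is a compatible derivation $D_i$ of $\bF(N)$ extending $\delta_i$ such that $D_ia_\xi=a_{\delta_i\xi}$ whenever $|\xi|<r$. In the free case every kernel is called \emph{good}. In the commutative case a kernel is \emph{good} if $r=2s$ and every leader is a derivative of a leader of length at most $s$.
\end{definition}

The next lemma adapts a theorem of D.~Pierce on pure fields \cite{Pierce}. An o-minimal counterpart is in \cite{FK}.

\begin{lemma}\label{lem:kernel}
Let $a$ be a good kernel over $M$. After replacing $N$ by an elementary extension, $\Delta$ extends to $N$ so that $N\models T_\Delta$ and $a=\nabla_rc$ for some $c\in\bF(N)^n$.
\end{lemma}

\begin{proof}
In the free case, take the $D_i$. Consider the commutative case. By Lemma \ref{lem:ext}(2) we may assume that $N$ is $|M|^+$-saturated. Let $\Lambda\subseteq\Xi$ be the set of derivatives of leaders of length at most $s$. We define $a_\xi$ for $|\xi|>r$ by induction on $\xi$, maintaining two conditions at stage $\xi$:
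\begin{enumerate}
\item[(a)] an index $\eta<\xi$ is a leader if and only if $\eta\in\Lambda$;
\item[(b)] there are compatible derivations $D_i$ of $\bF(N)$ extending $\delta_i$, with $D_ia_\eta=a_{\delta_i\eta}$ whenever $\delta_i\eta<\xi$.
\end{enumerate}
They hold at the first stage, by goodness and ($\dagger$).

At stage $\xi$, let $I$ be the set of $i$ such that $\xi=\delta_i\eta_i$ for some $\eta_i\in\Lambda$. Since $|\xi|>s$, we have $I\neq\emptyset$ if and only if $\xi\in\Lambda$. We claim that $D_ia_{\eta_i}$ does not depend on $i\in I$.

Suppose first that $\xi=\delta_i\delta_l\zeta$ with $\zeta\in\Lambda$. By (b), the commutator $[D_i,D_l]$ vanishes on $\bF(M)$ and on $a_\eta$ for all $\eta<\zeta$. As $\zeta$ is a leader, it vanishes on $a_\zeta$, by (C3) and Lemma \ref{lem:ext}(1). This says that $D_ia_{\eta_i}=D_la_{\eta_l}$.

Now let $i,j\in I$ be arbitrary. Then $\eta_i$ and $\eta_j$ are derivatives of leaders $\mu$ and $\nu$ of length at most $s$. The least common derivative of $\mu$ and $\nu$ has length at most $2s<|\xi|$. So there is $l\in I$ such that $\eta_l$ is a derivative of both $\mu$ and $\nu$. If $l\neq i$, then $\xi=\delta_i\delta_l\zeta$ with $\zeta$ a derivative of $\mu$. Hence $D_ia_{\eta_i}=D_la_{\eta_l}$ in all cases. Likewise $D_ja_{\eta_j}=D_la_{\eta_l}$, which proves the claim.

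If $I\neq\emptyset$, let $a_\xi$ be this common value. Then $\xi$ is a leader by ($\dagger$). If $I=\emptyset$, choose $a_\xi\notin\cl(M\cup\{a_\eta:\eta<\xi\})$. Thus (a) persists. For (b), it remains to treat those $i$ for which $\xi=\delta_i\eta$ with $\eta\notin\Lambda$. Then $\eta$ is not a leader. By Lemma \ref{lem:ext}(2) we can change $D_i$ so that $D_ia_\eta=a_\xi$, without changing it on $\cl(M\cup\{a_{\eta'}:\eta'<\eta\})$. This completes the induction.

Let $A=\cl(M\cup\{a_\xi:\xi\in\Xi\})$. By Lemma \ref{lem:ext}(1), the value of $D_i$ at each element of $A$ is eventually constant. In the limit we get compatible derivations $\delta_i$ on $A$ with $\delta_ia_\xi=a_{\delta_i\xi}$ for all $\xi$. Extend them by $0$ on a basis of $\bF(N)$ over $A$. Their commutators vanish on $\bF(M)$, on all $a_\xi$ and on the basis, hence everywhere.
\end{proof}

\subsection{The theory $T_\Delta^*$}

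Let $M\models T_\Delta$. A point of $S_r$ in an $\cL$-elementary extension of $M$ is \emph{integrable} over $M$ if it has the same $\cL$-type over $M$ as $\nabla_rc$, for some $c$ in a model of $T_\Delta$ extending $M$.

\begin{definition}
A \emph{system} of length $r$ and rank $d$ is an $\cL$-formula $\psi(u;w)$, with $u$ ranging over $S_r$, that has the following property. For every $M\models T_\Delta$ and every tuple $b$ from $M$, each solution of $\psi(u;\nabla_1b)$ has rank at most $d$ over $M$, and each solution of rank $d$ is integrable over $M$.
\end{definition}

The conjunction of a system with any $\cL$-formula in $u$ and further parameter variables is again a system, of the same length and rank.

\begin{proposition}\label{prop:system}
Let $M\subseteq N$ be models of $T_\Delta$, let $c\in S(N)$ and $m\in\N$. There are $r\geqslant m$, a system $\psi$ of length $r$ and rank $\rk(\nabla_rc/M)$, and a tuple $b$ from $M$, such that $N\models\psi(\nabla_rc;\nabla_1b)$.
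\end{proposition}

\begin{proof}
Let $(a_\xi)_{\xi\in\Xi}$ be the family of derivatives of the field coordinates of $c$. In the free case let $r=m+1$. In the commutative case, Dickson's lemma gives $s>m$ such that every leader is a derivative of a leader of length at most $s$, and we let $r=2s$. In both cases $a=(a_\xi)_{\xi\in\Xi_r}$ is a good kernel. Let $B\subseteq\Xi_r$ be the set of non-leaders. Then $d=|B|$ equals $\rk(\nabla_rc/M)$.

For a leader $\xi\in\Xi_r$, put $B_\xi=\{\eta\in B:\eta<\xi\}$. Choose a tuple $b$ from $\bF(M)$ so large that, for every such $\xi$, we have $a_\xi\in\cl(b,a_{B_\xi})$ and some rule applies to a tuple from $(b,a_{B_\xi})$ followed by $a_\xi$. This is possible by (C1). With dummy variables, we write this rule as
\[
\theta_\xi(v,u_{B_\xi},u_\xi)\ \longrightarrow\ \delta u_\xi=\sum_{\eta\in B_\xi}f_{\xi\eta}\,\delta u_\eta+\sum_jg_{\xi j}\,\delta v_j,
\]
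where $f_{\xi\eta}$ and $g_{\xi j}$ are functions of $(v,u_{B_\xi},u_\xi)$.

Let $w=(v,v^1,\dots,v^k)$, where $v^i$ stands for $\delta_iv$. Let $\psi(u;w)$ be the conjunction, over all leaders $\xi\in\Xi_r$, of:
\begin{enumerate}
\item[(i)] a formula in $(v,u_{B_\xi},u_\xi)$, true of $(b,a_{B_\xi},a_\xi)$, which has finitely many solutions $u_\xi$ for all values of the other variables;
\item[(ii)] the formula $\theta_\xi(v,u_{B_\xi},u_\xi)$;
\item[(iii)] if $|\xi|<r$, the equations $u_{\delta_i\xi}=\sum_{\eta\in B_\xi}f_{\xi\eta}\,u_{\delta_i\eta}+\sum_jg_{\xi j}\,v^i_j$ for $1\leqslant i\leqslant k$.
\end{enumerate}
Since the $\delta_i$ are compatible, $\psi(\nabla_rc;\nabla_1b)$ holds.

Now let $M'\models T_\Delta$, let $b'$ be a tuple from $M'$, and let $(a',z')$ satisfy $\psi(u;\nabla_1b')$ in an $\cL$-elementary extension of $M'$. By (i), its rank over $M'$ is at most $d$. Suppose it equals $d$. Then $a'_B$ is independent over $M'$, and $a'$ has the same leaders as $a$. By Lemma \ref{lem:ext}(2), $\delta_i$ extends from $M'$ to a compatible derivation $D_i$ with $D_ia'_\eta=a'_{\delta_i\eta}$ for all $\eta\in B$ with $|\eta|<r$. By (ii) and (iii), the same equation holds for the leaders of length $<r$. So $a'$ is a good kernel over $M'$, and $(a',z')$ is integrable by Lemma \ref{lem:kernel}.
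\end{proof}

\begin{definition}
The theory $T_\Delta^*$ consists of $T_\Delta$ and, for each system $\psi$ of length $r$ and rank $d$, the axiom
\[
\forall y\,\bigl(\dim\{u:\psi(u;\nabla_1y)\}=d\ \longrightarrow\ \exists x\ \psi(\nabla_rx;\nabla_1y)\bigr).
\]
These axioms are first order by (D2).
\end{definition}

\begin{theorem}\label{thm:companion}
The models of $T_\Delta^*$ are exactly the existentially closed models of $T_\Delta$. Hence $T_\Delta^*$ is the model companion of $T_\Delta$.
\end{theorem}

\begin{proof}
Let $M$ be existentially closed, and suppose that $\psi(u;\nabla_1b)$ has dimension $d$. It has a solution of rank $d$ over $M$, and this solution is integrable. So $\psi(\nabla_rx;\nabla_1b)$ has a solution in an extension of $M$, hence in $M$.

Conversely, let $M\models T_\Delta^*$. Suppose that $\chi(\nabla_mc)$ holds in a model of $T_\Delta$ extending $M$, where $\chi$ is an $\cL(M)$-formula. Take $r$, $\psi$ and $b$ as in Proposition \ref{prop:system}. The formula $\psi(u;\nabla_1b)\wedge\chi$ is satisfied by $\nabla_rc$, so its dimension equals the rank of $\psi$. It is an instance of a system, so the corresponding axiom gives a solution of $\chi(\nabla_mx)$ in $M$.

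The last assertion follows because $T_\Delta$ is preserved under unions of chains.
\end{proof}

\subsection{Relative quantifier elimination}

The following amalgamation argument is the usual one; compare \cite{FT1,FT2}.

\begin{theorem}\label{thm:QE}
The theory $T_\Delta^*$ is complete, and every $\cL_\Delta$-formula $\varphi(x)$ is equivalent modulo $T_\Delta^*$ to $\chi(\nabla_mx)$ for some $m$ and some $\cL$-formula $\chi$. In particular, $T_\Delta^*$ is the model completion of $T_\Delta$.
\end{theorem}

\begin{proof}
Let $M_1,M_2\models T_\Delta^*$. Let $c_t$ be possibly empty tuples from $M_t$, for $t=1,2$, whose full families of derivatives $\nabla c_t$ have the same $\cL$-type. By compactness it suffices to show that $c_1$ and $c_2$ have the same $\cL_\Delta$-type.

The map $\nabla c_1\mapsto\nabla c_2$ extends to an $\cL$-elementary map $\sigma$ taking $\cl(\nabla c_1)$ onto $\cl(\nabla c_2)$. By (C1), both sets are stable under $\Delta$ and $\sigma$ commutes with $\Delta$. By (D4), we can embed $M_1$ and $M_2$ $\cL$-elementarily in some $N\models T$ so that $\sigma$ becomes the identity and $\bF(M_1)$, $\bF(M_2)$ are independent over $A=\cl(\nabla c_1)$.

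Let $B_t$ be a basis of $\bF(M_t)$ over $A$, and complete $B_1\cup B_2$ by a set $B_3$ to a basis of $\bF(N)$ over $A$. Extend each $\delta_i$ from $A$ to $\bF(N)$, using its given values on $B_1$ and $B_2$ and the value $0$ on $B_3$. By Lemma \ref{lem:ext}(1), this extends the derivations of both $M_t$. In the commutative case the commutators vanish on $\bF(M_1)\cup\bF(M_2)\cup B_3$, hence everywhere. So $N\models T_\Delta$. Embed $N$ in a model of $T_\Delta^*$ and apply model completeness.
\end{proof}

\section{Open core and transfer of elimination of imaginaries}\label{sec:main}

In this section $\bU$ is a monster model of $T_\Delta^*$. Dimension is always that of the $\cL$-reduct.

\subsection{$\Delta$-Cell decomposition}

For any $X\subseteq S$, let $h(X)$ be the least dimension of an $\cL$-definable set containing $X$. Clearly $h(X\cup X')=\max(h(X),h(X'))$.

We say that $X$ is \emph{thick} in a non-empty $\cL$-definable set $Y$ if $X\subseteq Y$ and $X$ meets every $\cL$-definable subset of $Y$ of dimension $\dim Y$. In that case $h(X)=\dim Y$. Indeed, if $X\subseteq W$ with $\dim W<\dim Y$, then $Y\setminus W$ has dimension $\dim Y$ and misses $X$.

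\begin{definition}
Let $\psi$ be a system of length $r$ and rank $d$, and let $e\in\N$. Let $b$ be such that $Y=\psi(\bU;\nabla_1b)$ has dimension $d$ and all non-empty fibres of $\pi\colon Y\to S$ have dimension $e$. Then $\nabla_r^{-1}(Y)$ is called a \emph{$\Delta$-cell} of type $(\psi,e)$, with \emph{support} $\pi(Y)$.
\end{definition}

\begin{theorem}[$\Delta$-Cell decomposition]\label{thm:cells}
Every $\Delta$-cell is thick in its support. Every $\cL_\Delta$-definable set is a finite union of $\Delta$-cells.
\end{theorem}

\begin{proof}
Keep the notation of the definition. We have $\nabla_r^{-1}(Y)\subseteq\pi(Y)$ and $\dim\pi(Y)=d-e$. Let $W\subseteq\pi(Y)$ be $\cL$-definable of dimension $d-e$. Then $Y\cap\pi^{-1}(W)$ has dimension $d$ and is defined by an instance of a system of rank $d$. By the axioms it contains a point $\nabla_rc$, and $c\in W\cap\nabla_r^{-1}(Y)$.

Now let $X\subseteq S$ be $\cL_\Delta$-definable over a small model $M\preccurlyeq\bU$. By Theorem \ref{thm:QE}, $X$ is defined by $\chi(\nabla_mx)$ for an $\cL(M)$-formula $\chi$. Let $c\in X$, and take $r$, $\psi$ and $b$ as in Proposition \ref{prop:system}. Let $Y_0$ be defined by $\psi(u;\nabla_1b)\wedge\chi$. Let $e$ be the dimension of the fibre of $\pi|_{Y_0}$ through $\nabla_rc$, and let $Y$ be the union of all fibres of $\pi|_{Y_0}$ of dimension $e$.

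The set $Y$ is defined by an instance over $M$ of a system of rank $d=\rk(\nabla_rc/M)$. It contains $\nabla_rc$, so $\dim Y=d$. Thus $\nabla_r^{-1}(Y)$ is an $M$-definable $\Delta$-cell that contains $c$ and is contained in $X$. By saturation, finitely many such cells cover $X$.
\end{proof}

\begin{definition}
Let $X\subseteq S$ be non-empty and $d=h(X)$. A \emph{hull} of $X$ is an $\cL$-definable set $H\subseteq S$ of dimension $d$ such that
\begin{enumerate}
\item[(H1)] $h(X\setminus H)<d$;
\item[(H2)] every $\cL$-definable subset of $H$ of dimension $d$ meets $X$.
\end{enumerate}
\end{definition}

\begin{corollary}\label{cor:hull}
Let $X$ be non-empty and $\cL_\Delta$-definable, and let $d=h(X)$. Then the hulls of $X$ form exactly one $\approx_d$-class of $\cL$-definable sets.
\end{corollary}

\begin{proof}
Write $X=X_1\cup\dots\cup X_l$ with $X_i$ thick in $Y_i$. Then $d=\max_i\dim Y_i$, and the union of those $Y_i$ that have dimension $d$ is a hull. Any $\cL$-definable set that is $\approx_d$-equivalent to a hull is a hull.

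Let $H$ and $H'$ be hulls. By (H1), $X\subseteq H'\cup W$ for some $\cL$-definable $W$ of dimension $<d$. The set $H\setminus(H'\cup W)$ misses $X$, so it has dimension $<d$ by (H2). Hence $\dim(H\setminus H')<d$, and by symmetry $H\approx_dH'$.
\end{proof}

\subsection{Open core}

\begin{theorem}\label{thm:opencore}
Fix a non-discrete $\cL$-definable group topology on $(K,+)$. Then the closure of every $\cL_\Delta$-definable set $X\subseteq K^n$ is $\cL$-definable. Hence every $\cL_\Delta$-definable open set is $\cL$-definable.
\end{theorem}

\begin{proof}
We use induction on $d=h(X)$, the empty set being trivial. Let $H$ be a hull of $X$, and put $H'=H\setminus H^{\mathrm{low}}$. Every basic neighbourhood of a point of $H'$ meets $H$ in a set of dimension $d$, so it meets $X$ by (H2). Thus $H'\subseteq\overline X$, and
\[
\overline X=\overline{H'}\cup\overline{X\setminus H'}.
\]
The first set on the right is $\cL$-definable. By (H1) and Lemma \ref{lem:local} we have $h(X\setminus H')<d$, so the second is $\cL$-definable by induction.
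\end{proof}

The conclusion passes to all models of $T_\Delta^*$ by quantifying over the parameters of the $\cL$-definition.

\subsection{Transfer of elimination of imaginaries}

We first show that, among the many ways of writing a set as $\nabla_m^{-1}(Y)$, there is an invariant one.

\begin{proposition}\label{prop:canonical}
Let $J\subseteq S$ be $\cL_\Delta$-definable without parameters, let $Y\subseteq S$ be $\cL$-definable, and put $X=J\cap Y$. Then there is an $\cL$-definable set $Y'\subseteq S$ such that $X=J\cap Y'$ and every $\cL_\Delta$-automorphism of $\bU$ that preserves $X$ also preserves $Y'$.
\end{proposition}

\begin{proof}
We use induction on $d=h(X)$. If $X=\emptyset$, take $Y'=\emptyset$. Otherwise let $G$ be the group of $\cL_\Delta$-automorphisms preserving $X$. This group permutes the hulls of $X$, which form a single $\approx_d$-class by Corollary \ref{cor:hull}. By Lemma \ref{lem:germ}, there is a $G$-invariant hull $H$. Put
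\[
X_1=X\sd(J\cap H)=J\cap(Y\sd H).
\]
This set is $G$-invariant, and $X_1\subseteq(X\setminus H)\cup(H\setminus Y)$. We have $h(X\setminus H)<d$ by (H1). The $\cL$-definable set $H\setminus Y$ misses $X$, so it has dimension $<d$ by (H2). Therefore $h(X_1)<d$.

By induction, $X_1=J\cap Y_1$ for an $\cL$-definable set $Y_1$ that is preserved by every $\cL_\Delta$-automorphism preserving $X_1$. In particular $Y_1$ is $G$-invariant. Then $Y'=Y_1\sd H$ is $G$-invariant, and $J\cap Y'=X_1\sd(J\cap H)=X$.
\end{proof}

\begin{theorem}\label{thm:EI}
Every imaginary of $T_\Delta^*$ is $\cL_\Delta$-interdefinable with an imaginary of $T$. Consequently, if $T$ has elimination (resp.\ weak or geometric elimination) of imaginaries in a collection $\mathcal G$ of sorts of $T^{\eq}$, then so does $T_\Delta^*$.
\end{theorem}

\begin{proof}
It suffices to code an arbitrary $\cL_\Delta$-definable set $X\subseteq S$. By Theorem \ref{thm:QE}, $X=\nabla_m^{-1}(Y)$ for some $\cL$-definable $Y\subseteq S_m$. The set $J=\nabla_m(S)$ is $\cL_\Delta$-definable without parameters, and $\nabla_m(X)=J\cap Y$. Let $Y'\subseteq S_m$ be given by Proposition \ref{prop:canonical}.

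An $\cL_\Delta$-automorphism that preserves $X$ preserves $\nabla_m(X)$, hence $Y'$. Conversely, one that preserves $Y'$ preserves $X=\nabla_m^{-1}(Y')$. So the code of $Y'$ in $T^{\eq}$ is a code for $X$.

The second assertion follows because definable and algebraic closure in $\cL$ are contained in those in $\cL_\Delta$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Algebraically bounded fields}

Let $T$ be algebraically bounded. For each $P\in\mathbb Z[x,y]$, take the rule
\[
P(x,y)=0\wedge\partial_yP(x,y)\neq0\ \longrightarrow\ \delta y=-\sum_j\frac{\partial_{x_j}P(x,y)}{\partial_yP(x,y)}\,\delta x_j.
\]
Every derivation satisfies these rules, so (C3) is trivial. Condition (C1) follows by taking minimal polynomials. Condition (C2) is the classical extension theorem for derivations in characteristic $0$.

Every derivation of $F_0$ extends uniquely to $\cl(\emptyset)$. So for one-sorted $T$, the theories $T_\Delta^*$ are exactly the model completions studied in \cite{FT1,FT2}, and Theorem \ref{thm:EI} gives the following.

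\begin{corollary}
Conjecture 3.7 of \cite{FT2} holds: for every algebraically bounded $T$, the expansion of $T$ by finitely many generic derivations, commuting or not, eliminates imaginaries modulo $T^{\eq}$.\qed
\end{corollary}

For example, a bounded pseudo real closed field is algebraically bounded, and it eliminates imaginaries after naming suitable constants \cite{Mon}. So its expansions by generic derivations eliminate imaginaries.

\begin{remark}
An open theory of topological fields in the sense of \cite{CP} is algebraically bounded in our sense, by condition $(\mathbf A)$ of that paper. Suppose that their theory $T_\delta^*$ is consistent. It is model complete relative to $T$ by \cite[\S2.4]{CP}. The embedding argument given there uses their axiom scheme only in the target model, so it embeds every model of $T_\delta$ in a model of $T_\delta^*$. Hence $T_\delta^*$ is our $T_\Delta^*$ for $k=1$ and $\varepsilon_1=0$. Theorems \ref{thm:opencore} and \ref{thm:EI} thus contain the open core and imaginaries theorems of \cite{CP}.
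\end{remark}

\begin{corollary}\label{cor:rosy}
Let $T$ be one-sorted, algebraically bounded and rosy. Then $T_\Delta^*$ has geometric elimination of imaginaries and is rosy. In the commutative case it is superrosy of thorn-rank $\omega^k$.
\end{corollary}

\begin{proof}
We first recall why $T$ has geometric elimination of imaginaries, as noted in \cite{FT2}. By \cite[Theorem A]{FKM}, $T$ is surgical: a definable equivalence relation on a definable set $W$ has only finitely many classes of dimension $\dim W$.

Let $e$ be the code of a class $C$ of a $\emptyset$-definable equivalence relation on $K^n$. Let $V$ be the Zariski closure of $C$, and let $v$ be a tuple from $K$ generating its field of definition. Then $v\in\dcl^{\eq}(e)$. By algebraic boundedness, $\dim V(K)=\dim C$. Only finitely many classes meet $V(K)$ in a set of this dimension, so $e\in\acl^{\eq}(v)$.

By Theorem \ref{thm:EI}, $T_\Delta^*$ has geometric elimination of imaginaries. By \cite[Theorems B(3) and C(2)]{FKM}, this property implies the remaining assertions.
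\end{proof}

\subsection{Hensel minimal and o-minimal fields}

Let $T$ be a one-sorted geometric theory of fields with a definable order or a definable non-trivial valuation. Consider two conditions on the resulting topology.
\begin{enumerate}
\item[(T1)] Every definable subset of $K^n$ of dimension $n$ has non-empty interior.
\item[(T2)] Every definable function on an open subset of $K^n$ is $C^2$ with symmetric Hessian outside a closed definable set of dimension $<n$.
\end{enumerate}
O-minimal expansions of fields are geometric and satisfy both \cite{vdD}. So do $1$-h-minimal valued fields of characteristic $0$, of any residue characteristic \cite{CHR,CHRV}; see \cite[\S\S2--3]{AH}, which includes the symmetry of the Hessian.

For an $\cL$-formula $\theta(x,y)$ with $y$ a single variable, let $\theta^{\reg}(x,y)$ say that $\theta(x,y)$ holds and that, near $(x,y)$, the set defined by $\theta$ is the graph of a $C^1$ function on a neighbourhood of $x$. Let $f^\theta_j(x,y)$ be the partial derivatives of this function at $x$. Let $\cR$ consist of all the rules
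\[
\theta^{\reg}(x,y)\ \longrightarrow\ \delta y=\sum_jf_j^\theta(x,y)\,\delta x_j.
\]
In the o-minimal case this gives the $T$-derivations of \cite{FK}. The construction of derivations from a basis that we use below appears in \cite{FK} and, for $1$-h-minimal fields, in work of S.~Eterovi\'c and F.~Vermeulen \cite{EV}.

\begin{lemma}\label{lem:regular}
Assume (T1) and (T2). Let $W\subseteq K^{n+m}$ be $\emptyset$-definable with finite fibres over $K^n$, and let $(a,b)\in W$ with $a$ independent. Then near $(a,b)$, the set $W$ is the graph of a $C^2$ map on a neighbourhood of $a$, whose components have symmetric Hessians.
\end{lemma}

\begin{proof}
Non-empty open subsets of $K$ are infinite. So we can choose an open box $V$ with $W_a\cap V=\{b\}$ whose radius and centre form a tuple $q$ that is independent over $a$. Then $a$ is independent over $q$.

The set $U$ of all $x$ such that $W_x\cap V$ is a singleton $\{g(x)\}$ is $q$-definable and contains $a$. By (T1), the non-interior points of $U$ form a set of dimension $<n$. By (T2), so do the interior points near which $g$ is not $C^2$ with symmetric Hessians. Both sets are $q$-definable, so neither contains $a$.
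\end{proof}

\begin{proposition}\label{prop:hmin}
Under (T1) and (T2), the set $\cR$ is a calculus.
\end{proposition}

\begin{proof}
Work in $M\models T$. Let $a$ be an independent tuple and $c\in\cl(a)$. Choose $\theta(x,y)$ with finite fibres over $x$ that holds at $(a,c)$. By Lemma \ref{lem:regular}, $\theta^{\reg}(a,c)$ holds. This proves (C1), without using elements of $F_0$.

We also obtain the germ at $a$ of a $C^2$ function $g_c$ with $g_c(a)=c$. It does not depend on $\theta$, as one sees by applying the lemma to the conjunction of two such formulas. Enlarging $a$ only adds dummy variables to $g_c$. Given a basis $B$ of $M$ and a map $t\colon B\to M$, we may therefore define
\[
\delta_t(c)=\sum_j\partial_jg_c(a)\,t(a_j),\qquad\text{where }a\subseteq B\text{ and }c\in\cl(a).
\]
This map extends $t$.

We check that $\delta_t$ satisfies the rules. Suppose that $\theta^{\reg}(c_1,\dots,c_l,c')$ holds, with local function $g$. Choose $a\subseteq B$ with $c_1,\dots,c_l,c'\in\cl(a)$. Apply Lemma \ref{lem:regular} to the conjunction of $\theta$ with formulas defining the germs $g_{c_1},\dots,g_{c_l},g_{c'}$. It shows that $g_{c'}=g\circ(g_{c_1},\dots,g_{c_l})$ near $a$. The rule for $\theta$ now follows from the chain rule. The rules for sums and products show that $\delta_t$ is a derivation.

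A compatible derivation on a closed set $A$ is determined by its values on a basis of $A$. Given $b\notin A$, extend such a basis together with $b$ to a basis of $M$. A suitable $\delta_t$ then witnesses (C2).

For (C3), let $\delta$ and $\delta'$ be compatible derivations of $M$, and let $c\in\cl(a)$ with $a\subseteq B$. Put $c_j=\partial_jg_c(a)=f_j^\theta(a,c)$, with $\theta$ as in the first paragraph. The formula $\exists y\,(\theta^{\reg}(x,y)\wedge y'=f_j^\theta(x,y))$ has finite fibres over $x$ and holds on the graph of $\partial_jg_c$. So $g_{c_j}=\partial_jg_c$, and
\[
\delta\delta'c=\sum_jc_j\,\delta\delta'a_j+\sum_{j,l}\partial_l\partial_jg_c(a)\,\delta a_l\,\delta'a_j.
\]
By the symmetry of the Hessian, $[\delta,\delta']c=\sum_jc_j\,[\delta,\delta']a_j$. Thus $[\delta,\delta']=\delta_t$, where $t$ is the restriction of $[\delta,\delta']$ to $B$.
\end{proof}

\begin{corollary}
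Let $T$ be a complete $1$-h-minimal theory of valued fields of characteristic $0$. The theory of models of $T$ with $k$ compatible derivations, commuting or not, has a model completion relative to $T$. It has $\cL$-open core and eliminates imaginaries relative to $T^{\eq}$.\qed
\end{corollary}

This applies to henselian fields with analytic structure, such as $\mathbb Q_p$ with restricted analytic functions, which is not algebraically bounded. The relative form of the statement is the appropriate one here, since the geometric sorts need not code all imaginaries of an analytic structure \cite{HHM}.

\appendix

\section{Elimination of $\exists^\infty$}

The following result is proved in \cite{CP} for open theories with one derivation. It is announced in \cite{FT2} for algebraically bounded theories. In general it follows from Theorem \ref{thm:cells}.

\begin{apptheorem}
For every geometric $T$ with a calculus, $T_\Delta^*$ eliminates $\exists^\infty x$ for $x$ a field variable.
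\end{apptheorem}

\begin{proof}
Let $(X_t)$ be an $\cL_\Delta$-definable family of subsets of $K$. Given a finite list of types $(\psi,e)$, the condition that $X_t$ is a union of $\Delta$-cells of these types, one for each entry, is first order in $t$. By Theorem \ref{thm:cells} and saturation, finitely many lists suffice for all $t$.

Suppose $X_t$ is finite. Each of its cells is finite and thick in its support, so the support has dimension $0$ and is finite. By (G3), the size of the support is bounded in terms of $\psi$ alone. This bounds $|X_t|$ independently of $t$.
\end{proof}

\end{document}
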